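\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\numberwithin{equation}{section}
\begin{document}
\title{Classification of moduli of stable sheaves with fixed determinant on abelian surfaces}
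\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a K3 or an abelian surface over $\C$, $v=r+\xi+a\omega$ a primitive Mukai vector with $r>0$ and $\langle v^2\rangle=2n\ge 6$, and $H$ a general ample line bundle. We write $M_H(v)$ for the moduli space of stable sheaves with Mukai vector $v$, and $N_H(v)\subset M_H(v)$ for the subvariety of sheaves with a fixed determinant. It is a projective symplectic manifold of dimension $2n$. For $r=1$ it is the Hilbert scheme $\Hilb_X^n$.

On a K3 surface the rank is invisible: $N_H(v)$ is always deformation equivalent to $\Hilb_X^n$, by work of Mukai, G\"ottsche, Huybrechts, O'Grady and Yoshioka (see [Y2]). On an abelian surface, Yoshioka [Y1], [Y2] proved two results of the same kind. The albanese fiber $K_H(v)$ is deformation equivalent to a generalized Kummer variety, and $M_H(v)$ is deformation equivalent to $\widehat X\times\Hilb_X^n$.

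Since $K_H(v)\subset N_H(v)\subset M_H(v)$, one might expect that $N_H(v)$ is deformation equivalent to $\Hilb_X^n$. In this paper, we shall show that this is false for most $v$, and we shall classify the manifolds which occur. Deformation equivalence always refers to families of compact K\"ahler manifolds.

\begin{thm}\label{thm:top}
Let $v=r+\xi+a\omega$ and $v'=r'+\xi'+a'\omega$ be Mukai vectors of positive rank on abelian surfaces $X$ and $X'$. Assume that $r+\xi$ and $r'+\xi'$ are primitive and that $\langle v^2\rangle=\langle v'^2\rangle=2n\ge6$. For general $H$ and $H'$, we set $N:=N_H(v)$, $N':=N_{H'}(v')$ and $m:=(r,n)$. Then for $\varepsilon=\pm1$ the following are equivalent.
\begin{enumerate}
\item There is a diffeomorphism $N\to N'$ of degree $\varepsilon$.
\item There is an isomorphism of graded rings $H^*(N',\Z)\to H^*(N,\Z)$ which multiplies the orientation class by $\varepsilon$.
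\item $(r',n)=m$ and $(r/m)^2\equiv\varepsilon(r'/m)^2 \pmod{n/m}$.
\end{enumerate}
Moreover $N$ and $N'$ are deformation equivalent if and only if these conditions hold for $\varepsilon=1$.
\end{thm}

In particular, $N_H(v)$ is deformation equivalent to $\Hilb_X^n$ if and only if $r^2\equiv1\pmod n$. It is homotopy equivalent, or diffeomorphic, to $\Hilb_X^n$ if and only if $r^2\equiv\pm1\pmod n$. For a prime $n$, the theorem gives $(n+1)/2$ deformation types, and all of them occur on a single abelian surface (Example \ref{ex:count}).

We can also determine the deformation type for every primitive $v$ of positive rank. There is an oriented basis $\alpha_1,\dots,\alpha_4$ of $H^1(X,\Z)$ such that
\begin{equation}\label{eq:xi}
\xi=e_1\,\alpha_1\wedge\alpha_2+e_2\,\alpha_3\wedge\alpha_4,\qquad e_1\mid e_2 .
\end{equation}
We set $g:=(r,e_1)$ and $h:=(r,e_2)$. Since $e_1e_2=n+ra$, we have $g\mid h\mid n$. The same relation and $(g,a)=1$ show that there is a unique $s\in\Z/(n/h)$ with
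\begin{equation}\label{eq:s}
gs\equiv\frac rh,\qquad as\equiv\frac{e_1e_2}{gh}\pmod{n/h}.
\end{equation}

\begin{thm}\label{thm:def}
For primitive Mukai vectors $v$ of positive rank with $\langle v^2\rangle=2n\ge6$ and general $H$, the datum $(n,\,g,\,h,\,s^2\bmod n/h)$ is a complete invariant of the deformation type of $N_H(v)$.
\end{thm}

Finally we shall consider periods. Namikawa [N] showed that the period of a generalized Kummer variety does not determine it bimeromorphically. For $N_H(v)$, the first cohomology removes Namikawa's ambiguity, but a new one appears. By an \emph{isomorphism of periods} we mean a pair of isomorphisms of the integral Hodge structures $H^1$ and $H^2$ which respects the cup product $\wedge^2H^1\to H^2$ and the form $y\mapsto\int y^{2n}$, and which sends some K\"ahler class to a K\"ahler class. In section 1, we shall attach to $N$ and a unit $c\in\Z/n$ a twist $N^{(c)}$. It satisfies $N^{(\pm1)}\cong N$.

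\begin{thm}\label{thm:torelli}
Let $n\ge3$ be odd. Let $N$ and $N'$ be Kummer bundles of dimension $2n$ with surjective monodromy (Definition \ref{defn:bundle}), for instance moduli spaces $N_H(v)$ with $(r,n)=1$. Then their periods are isomorphic if and only if $N'\cong N^{(c)}$ for some $c$ with $c^2\equiv1\pmod n$. For a very general $N$, the twist $N^{(c)}$ is bimeromorphic to $N$ only if $c\equiv\pm1$.
\end{thm}

Thus for odd $n$, the global Torelli theorem holds for these manifolds exactly when $n$ is a prime power.

All three theorems come from one invariant. Over $\Q$, the second cohomology of $N_H(v)$ is the canonical direct sum of those of $K_H(v)$ and $X$. Over $\Z$, the two summands are glued modulo $n$, and the gluing multiplies the quadratic forms by $r^2$.

The \'etale covering which we use is that of [Y1]. For algebraic classes, the computation in Lemma \ref{lem:orbit} is essentially due to Marian and Oprea [M-O], who used it to count theta functions. The gluing is a topological counterpart of the commutator pairing studied by O'Grady [OG]. The monodromy of generalized Kummer varieties, including its action on their translation groups, was studied by Markman [Ma2]. We use the description of the monodromy group only for Theorem \ref{thm:torelli}. Our results give no new irreducible symplectic manifold. We leave open the topological classification when $r+\xi$ is not primitive, and the Torelli problem for even $n$.

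In section 1, we recall known results and describe $N_H(v)$ as a flat bundle over $X$. In section 2, we shall compute the gluing. Theorems \ref{thm:def}, \ref{thm:top} and \ref{thm:torelli} are proved in sections 3, 4 and 5 respectively.

\section{Preliminaries}

{\it Notation.}

Let $T$ be an oriented real torus of dimension 4. For $b\in H^2(T,\Z)$, we set $\Pf(b):=(b^2)/2$. This is the pfaffian of the alternating form $b$. Hence $\Pf(b)\bmod n$ depends only on $b\bmod n$, and $\Pf(P^*b)=\det P\cdot\Pf(b)$ for a homomorphism $P$ of such tori. A complex torus carries its complex orientation. Throughout the paper $n\ge3$.

\subsection{Moduli of stable sheaves}
Let $X$ be an abelian surface. For $x=x_0+x_1+x_2\omega\in H^{ev}(X,\Z)$, we set $x^\vee:=x_0-x_1+x_2\omega$, so that the Mukai pairing is $\langle x,y\rangle=-\int_Xx^\vee y$. A family $\mathcal E$ of objects with Mukai vector $v$, parametrized by $S$, and a class $x\in v^\perp$ define
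\begin{equation}
\theta_v(x):=-\left[p_{S*}(\ch(\mathcal E)\,x^\vee)\right]_1\in H^2(S,\Z).
\end{equation}
Here $[\;\;]_1$ is the component in $H^2$. This class does not change if $\mathcal E$ is twisted by a line bundle on $S$. It is defined on $M_H(v)$ by means of a quasi-universal family.

Let $L$ be a line bundle with $c_1(L)=\xi$, $\mathcal P$ the Poincar\'e bundle and $\mathcal S$ the Fourier--Mukai transform. We set $\hat L:=\det\mathcal S(L)$. The group $X\times\widehat X$ acts on $M_H(v)$ by $(x,y)\cdot E:=T_x^*E\otimes\mathcal P_y$. We define two endomorphisms of $X\times\widehat X$ by
\begin{equation}
\begin{split}
\mu(x,y)&:=(-ax+\phi_{\hat L}(y),\ \phi_L(x)+ry),\\
\tau(x,y)&:=(rx-\phi_{\hat L}(y),\ -\phi_L(x)-ay).
\end{split}
\end{equation}
Both composites of $\phi_L$ and $\phi_{\hat L}$ are the multiplication by $-(n+ra)$. Hence $\mu\circ\tau=n$.

\begin{thm}[{Yoshioka [Y1], [Y2, Thm. 0.1, 0.2]}]\label{thm:Y}
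Let $v$ be primitive with $r>0$ and $\langle v^2\rangle=2n\ge6$, and let $H$ be general.
\begin{enumerate}
\item $M_H(v)$ is a projective manifold, deformation equivalent to $\widehat X\times\Hilb_X^n$.
\item Its albanese map has the form $\mathfrak a=\alpha\times\det:M_H(v)\to X\times\widehat X$, and $\mathfrak a(z\cdot E)=\mathfrak a(E)+\mu(z)$.
\item $K_H(v):=\mathfrak a^{-1}(0)$ is deformation equivalent to a generalized Kummer variety of dimension $2n-2$. The map $\theta_v:v^\perp\to H^2(K_H(v),\Z)$ is an isometry for Beauville's form.
\end{enumerate}
\end{thm}

In this notation, $N_H(v)=\mathfrak a^{-1}(X\times0)$.

\subsection{Translations}
For a complex 2-torus $A$, let $K_{n-1}(A)\subset\Hilb_A^n$ be the generalized Kummer manifold [B]. Let $K$ be a deformation of it. Then $H^2(K,\Z)$ has signature $(3,4)$, and its discriminant group is $\Z/2n$. We write $\langle x^2\rangle$ for Beauville's form.

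Let $\Aut_0(K)$ be the group of automorphisms acting trivially on $H^2(K,\Z)$. We shall use three facts.
\begin{itemize}
\item $\Aut_0(K_{n-1}(A))=A[n]\rtimes\{\pm1\}$ [B-N-S].
\item In a family, the groups $\Aut_0(K)$ form a local system which acts on the family [H-T, Thm. 2.1].
\item $\Aut_0(K)$ acts faithfully on $H^*(K,\Z)$ [Og].
\end{itemize}
We denote by $\Gamma(K)\cong(\Z/n)^4$ the subgroup corresponding to $A[n]$. It is the only abelian subgroup of $\Aut_0(K)$ of order $n^4$. We write it additively.

\subsection{Kummer bundles}
\begin{defn}\label{defn:bundle}
Let $T=V/\Lambda$ be a complex 2-torus and $\rho:\Lambda\to\Gamma(K)$ a homomorphism. The \emph{Kummer bundle} with monodromy $\rho$ is
$$
K\times_\rho T:=(K\times V)/\sim,\qquad (z,t+\lambda)\sim(\rho(\lambda)z,t)\quad(\lambda\in\Lambda).
$$
For $N=K\times_\rho T$ and a unit $c\in\Z/n$, we set $N^{(c)}:=K\times_{c\rho}T$.
\end{defn}

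The map $(z,t)\mapsto[z,nt]$ is an \'etale Galois covering $K\times T\to N$. Hence $N$ is a compact K\"ahler manifold with trivial canonical bundle, and the projection $N\to T$ is its albanese map. The map $t\mapsto-t$ gives $N^{(-1)}\cong N$. As a differentiable manifold, $N$ does not depend on the complex structure of $V$.

\begin{lem}\label{lem:bundle}
The action of $\ker\mu$ on $K:=K_H(v)$ identifies $\ker\mu$ with $\Gamma(K)$. Moreover
$$
N_H(v)=K\times_\rho X,\qquad \mathfrak a^{-1}(0\times\widehat X)=K\times_{\hat\rho}\widehat X,
$$
where $\rho(\lambda):=\tau(\lambda/n,0)$ and $\hat\rho(\hat\lambda):=\tau(0,\hat\lambda/n)$.
\end{lem}
\begin{proof}
Let $W$ be the universal covering of $X\times\widehat X$. For $E\in K$ and $w\in W$, Theorem \ref{thm:Y} (2) shows that $\mathfrak a(\tau(w/n)\cdot E)$ is the class of $w$. Hence $(E,w)\mapsto\tau(w/n)\cdot E$ trivializes the pull-back of $\mathfrak a$ to $W$. The monodromy sends a lattice vector $w$ to $\tau(w/n)\in\ker\mu$. It remains to prove the first assertion.

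The elements $\tau(w/n)$ exhaust $\ker\mu$. They act trivially on $H^2(K,\Z)$, because every class extends to $M_H(v)$ by Theorem \ref{thm:Y} (3). The monodromy of the albanese map on the cohomology of its fiber is constant under deformation. For $\widehat X\times\Hilb_X^n$ its image is $X[n]$. By Theorem \ref{thm:Y} (1) and the facts in 1.2, the image of $\ker\mu$ in $\Aut_0(K)$ is therefore $\Gamma(K)$. In the bases given by \eqref{eq:xi}, the matrix of $\mu$ splits into four $2\times2$ blocks of determinant $\pm(e_1e_2-ra)=\pm n$. Thus $\ker\mu$ has order $n^4$, and it maps isomorphically onto $\Gamma(K)$.
\end{proof}

The first assertion is also proved in [Ma2, sect. 10].

In the same way, $\Hilb_A^n=K_{n-1}(A)\times_{\rho_A}A$ for every complex 2-torus $A$, where $\rho_A(\lambda)=T^*_{\lambda/n}$.

\begin{defn}
A \emph{marking} of $K$ is a surjection $\rho_0:\Z^4\to\Gamma(K)$ obtained from $\rho_A$ by choosing an oriented basis of $H_1(A,\Z)$ and a deformation from $K_{n-1}(A)$ to $K$.
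\end{defn}

Complex tori with an oriented basis are parametrized by the connected manifold $\GL_4^+(\R)/\GL_2(\C)$. Hence any two marked pairs $(K,\rho_0)$ of the same dimension are deformation equivalent. In particular we may always take $A$ to be an abelian surface. If $\rho_0$ is a marking, then so is $\rho_0\circ P$ for every $P\in\SL_4(\Z)$.

\section{The gluing map}

\subsection{Restriction to an orbit}
For a Kummer bundle $N=K\times_\rho T$, we fix $z\in K$ and define $j:T\to N$ by $j(t):=[z,nt]$. Its homotopy class does not depend on $z$. For $N_H(v)$, it is given by $j(t)=T_{rt}^*E\otimes\mathcal P_{-\phi_L(t)}$.

\begin{lem}\label{lem:orbit}
Let $E$ be a complex on $X$ whose Mukai vector $v=r+\xi+a\omega$ satisfies $r\ne0$ and $\langle v^2\rangle=2n$. For the family $t\mapsto T_{rt}^*E\otimes\mathcal P_{-\phi_L(t)}$ and $x\in v^\perp$, we have
\begin{equation}\label{eq:b}
\theta_v(x)=n\,b(x),\qquad b(x):=x_0\xi-rx_1 .
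\end{equation}
Moreover
\begin{equation}\label{eq:Pfb}
\Pf(b(x))=r^2\langle x^2\rangle/2+nx_0^2 .
\end{equation}
\end{lem}
\begin{proof}
On $X\times X$, we set $p(t,z):=t$, $m_k(t,z):=kt+z$ and $\pi:=m_1^*\xi-m_0^*\xi-p^*\xi$. Then $m_r^*\xi=m_0^*\xi+r\pi+r^2p^*\xi$. We may choose the family $\mathcal E$ so that $\ch\mathcal E=m_r^*(v)e^{-\pi}$. Since $v=re^{\xi/r}-(n/r)\omega$, we get
$$
\ch\mathcal E=m_0^*(re^{\xi/r})\,p^*e^{r\xi}-\frac nr\,m_r^*(\omega)\,e^{-\pi}.
$$
We multiply this by $m_0^*x^\vee$ and apply $[p_*(\;\cdot\;)]_1$.

Since $\int_Xvx^\vee=0$, we have $\int_Xre^{\xi/r}x^\vee=nx_0/r$. So the first term contributes $nx_0\xi$.

The class $m_r^*\omega$ is that of the graph $z=-rt$. On this graph, $\pi$ restricts to $((1-r)^2-r^2-1)\xi=-2r\xi$, and $m_0^*x_1$ restricts to $r^2x_1$. So the second term contributes $-(n/r)(2rx_0\xi-r^2x_1)$.

The sum is $-n\,b(x)$, which proves \eqref{eq:b}. Substituting $(x_1,\xi)=rx_2+ax_0$ and $(\xi^2)=2n+2ra$ in $(b(x)^2)$, we obtain \eqref{eq:Pfb}.
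\end{proof}

\subsection{The integral second cohomology}
\begin{prop}\label{prop:glue}
Let $N=K\times_\rho T$ be a Kummer bundle.
\begin{enumerate}
\item Every $x\in H^2(K,\Z)$ extends to a class $\tilde x\in H^2(N,\Z)$, and $j^*\tilde x$ is divisible by $n$. The rule $x\mapsto j^*\tilde x/n$ defines a homomorphism
$$
\beta_\rho:H^2(K,\Z)\to H^2(T,\Z/n).
$$
\item If $\rho=\rho_0\circ P$ for a marking $\rho_0$ and a homomorphism $P:\Lambda\to\Z^4$, then
\begin{equation}\label{eq:Pfbeta}
\beta_\rho=P^*\circ\beta_{\rho_0},\qquad
\Pf(\beta_\rho(x))\equiv\det P\cdot\langle x^2\rangle/2\pmod n .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Since $K$ is simply connected, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:Leray}
0\to H^2(T,\Z)\to H^2(N,\Z)\to H^2(K,\Z).
\end{equation}
Adding $y\in H^2(T,\Z)$ to $\tilde x$ adds $n^2y$ to $j^*\tilde x$. So $\beta_\rho$ is well defined once we find one extension for which $j^*\tilde x$ is divisible by $n$.

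We first treat $\Hilb_A^n$ for an abelian surface $A$. Here $v=1-n\omega$ and
\begin{equation}\label{eq:L0}
v^\perp=L_0:=H^2(A,\Z)\oplus\Z\delta,\qquad \delta:=1+n\omega,\quad\langle\delta^2\rangle=-2n .
\end{equation}
The classes $\theta_v(x)$ are extensions, and Lemma \ref{lem:orbit} gives (1) with
\begin{equation}\label{eq:pr}
\beta_{\rho_A}=-\pr \bmod n,
\end{equation}
where $\pr:L_0\to H^2(A,\Z)$ is the projection. In particular $\Pf(\beta_{\rho_A}(x))\equiv\langle x^2\rangle/2$.

By deformation, the same statements hold for any marking $\rho_0$. Every $\rho$ has the form $\rho_0\circ P$. Then $N$ is, as a differentiable bundle, the pull-back of $K\times_{\rho_0}(\R^4/\Z^4)$ by $P:T\to\R^4/\Z^4$, compatibly with the maps $j$. Pulling back the extensions, we get (1) and (2).
\end{proof}

\begin{cor}\label{cor:SL}
The markings of $K$ form one orbit under $\SL_4(\Z/n)$.
\end{cor}
\begin{proof}
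Suppose that $\rho_0$ and $\rho_0\circ P$ are markings. Applying \eqref{eq:Pfbeta} to a class of square 2, we get $\det P\equiv1$. The converse holds because $\SL_4(\Z)\to\SL_4(\Z/n)$ is surjective.
\end{proof}

The covering $K\times T\to N$ gives a decomposition of Hodge structures
$$
H^2(N,\Q)=H^2(K,\Q)\oplus H^2(T,\Q),\qquad y=y_K+y_T .
$$
Here the first summand is $\ker j^*$, and the second is embedded by the albanese map. By \eqref{eq:Leray} and Proposition \ref{prop:glue},
\begin{equation}\label{eq:lattice}
H^2(N,\Z)=\{x+b/n\mid x\in H^2(K,\Z),\ b\in H^2(T,\Z),\ b\equiv\beta_\rho(x)\}.
\end{equation}
Fujiki's relation on $K$ shows that
\begin{equation}\label{eq:Fujiki}
\int_Ny^{2n}=C_n\,\langle y_K^2\rangle^{n-1}(y_T^2),
\end{equation}
where $C_n>0$ depends only on $n$.

The following lemma says that $\beta_\rho$ is determined by the cohomology ring.

\begin{lem}\label{lem:ring}
Let $N=K\times_\rho T$ and $N'=K'\times_{\rho'}T'$ be Kummer bundles of dimension $2n$. Let $f:H^i(N',\Z)\to H^i(N,\Z)$, $i=1,2$, be isomorphisms which respect the cup product and satisfy $\int_Nf(y)^{2n}=\varepsilon\int_{N'}y^{2n}$, where $\varepsilon=\pm1$. Then $f$ induces an isomorphism $f_T:H^2(T',\Z)\to H^2(T,\Z)$ which multiplies $\Pf$ by $\varepsilon$, and an isometry $f_K:H^2(K',\Z)\to H^2(K,\Z)$. They satisfy
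$$
\beta_\rho\circ f_K=f_T\circ\beta_{\rho'} .
$$
\end{lem}
\begin{proof}
Since $H^2(T,\Z)=\wedge^2H^1(N,\Z)$, the map $f$ restricts to an isomorphism $f_T$. It induces an isomorphism $f_K$ of the quotients.

The two quadratic forms in \eqref{eq:Fujiki} have ranks 7 and 6, so they are irreducible polynomials. By unique factorization, $f$ preserves each of them up to a scalar. The radical of $y\mapsto(y_T^2)$ is $H^2(K,\Q)$. Hence $f=f_K\oplus f_T$ over $\Q$.

The scalar for $f_K$ is $\pm1$ by comparison of discriminants, and it is positive by comparison of signatures. Thus $f_K$ is an isometry, and the scalar for $f_T$ is $\varepsilon$. The last assertion follows from \eqref{eq:lattice}.
\end{proof}

\section{Proof of Theorem \ref{thm:def}}

\subsection{Deformation types of Kummer bundles}
Let $N=K\times_\rho T$. A marking of $K$ and an oriented basis of $\Lambda$ turn $\rho$ into a $4\times4$ matrix over $\Z/n$. By Corollary \ref{cor:SL}, this matrix is well defined up to multiplication by $\SL_4(\Z/n)$ on both sides. By the theory of elementary divisors, we can bring it to the form
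\begin{equation}\label{eq:Smith}
\diag(d_1,d_2,d_3,d_4u),\qquad d_1\mid d_2\mid d_3\mid d_4\mid n,\quad(u,n)=1 .
\end{equation}
The positive integers $d_i$ are determined by $\Lambda/\ker\rho\cong\bigoplus_i\Z/(n/d_i)$.

For any integral matrix $P$ which lifts $\rho$, we claim that
\begin{equation}\label{eq:u}
u\equiv\frac{\det P}{d_1d_2d_3d_4}\pmod{n/d_4}.
\end{equation}
Indeed, multiplying by elements of $\SL_4(\Z)$, we may assume that $P$ is congruent to \eqref{eq:Smith} modulo $n$. If we divide the $i$-th row by $d_i$, we get an integral matrix congruent to $\diag(1,1,1,u)$ modulo $n/d_4$. This proves the claim. The same argument shows that \eqref{eq:u} holds in $\Z_p$ for any matrix $P$ over $\Z_p$ which is congruent to $\rho$ modulo $n\Z_p$.

We call $(d_1,d_2,d_3,d_4;\,u\bmod n/d_4)$ the \emph{type} of $N$.

\begin{prop}\label{prop:type}
Two Kummer bundles of dimension $2n$ are deformation equivalent if and only if they have the same type.
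\end{prop}
\begin{proof}
The type determines the matrix \eqref{eq:Smith}. So if $N$ and $N'$ have the same type, we can choose markings and oriented bases such that $\rho=\rho_0\circ P$ and $\rho'=\rho_0'\circ P$ with the same $P$. We deform $(K,\rho_0)$ to $(K',\rho_0')$, and we deform $T$ to $T'$ together with their bases. The construction of Definition \ref{defn:bundle} works in these families and connects $N$ to $N'$.

Conversely, consider a connected family of compact K\"ahler manifolds containing $N$. Its members have vanishing first Chern class, so their albanese maps are submersions [B]. Locally on the base, these maps form a holomorphic family. Hence their fibers are deformations of $K$, and the oriented lattice $H_1$ and its monodromy action on the cohomology of the fiber are locally constant. By the facts in 1.2, this action remains a homomorphism to $\Gamma$ of the fiber. Markings are transported along the family by definition. Therefore the type is defined for every member and is constant.
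\end{proof}

\begin{lem}\label{lem:u}
Assume that $N=K\times_\rho T$ has type $(g,g,h,h;u)$. Let $x\in H^2(K,\Z)$ and $y\in H^2(T,\Z)$ satisfy $\beta_\rho(x)\equiv hy\pmod n$. Then
$$
\Pf(y)\equiv g^2u\,\langle x^2\rangle/2\pmod{n/h}.
$$
\end{lem}
\begin{proof}
We write $\rho=\rho_0\circ P$ with $P=\diag(g,g,h,hu)$, and we choose an integral lift $e$ of $\beta_{\rho_0}(x)$. Then $P^*e\equiv hy\pmod n$. Hence $P^*e/h$ is integral and congruent to $y$ modulo $n/h$. Its pfaffian is $h^{-2}\det P\cdot\Pf(e)=g^2u\Pf(e)$. Since $\Pf(e)\equiv\langle x^2\rangle/2\pmod n$, the lemma follows.
\end{proof}

\subsection{The type of $N_H(v)$}
By Proposition \ref{prop:type}, Theorem \ref{thm:def} is a consequence of the following.

\begin{prop}\label{prop:Nv}
$N_H(v)$ has type $(g,g,h,h;s^2)$.
\end{prop}
\begin{proof}
Let $\lambda_1,\dots,\lambda_4$ be the basis of $H_1(X,\Z)$ dual to that in \eqref{eq:xi}, and let $\Xi:H_1(X,\Z)\to H_1(\widehat X,\Z)$ be the map induced by $\phi_L$. By Lemma \ref{lem:bundle}, $\rho(\lambda)=0$ if and only if $r\lambda$ and $\Xi\lambda$ are divisible by $n$. Hence $\ker\rho$ is generated by
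$$
(n/g)\lambda_1,\quad(n/g)\lambda_2,\quad(n/h)\lambda_3,\quad(n/h)\lambda_4 .
$$
Thus the type is $(g,g,h,h;u)$ for some $u$.

We set
\begin{equation}\label{eq:eta}
\eta:=\alpha_1\wedge\alpha_4+\alpha_2\wedge\alpha_3 .
\end{equation}
Then $\eta\in v^\perp$ and $\langle\eta^2\rangle=2$. By Lemma \ref{lem:orbit}, $\beta_\rho(\eta)=-r\eta$. Since $h\mid r$, Lemma \ref{lem:u} gives
$$
g^2u\equiv(r/h)^2\equiv g^2s^2\pmod{n/h}.
$$
So $u\equiv s^2$ modulo $(n/h)\Z_p$ for every prime $p\nmid g$.

We next assume that $p\mid g$. Then $p\nmid a$, and in particular $a\ne0$. We shall use the second bundle of Lemma \ref{lem:bundle}. Its map $j$ sends $y\in\widehat X$ to $\tau(0,y)\cdot E$. By [Mu, (3.1)], the Fourier--Mukai transform of this family is
$$
y\mapsto T_{-ay}^*\mathcal S(E)\otimes\mathcal P_{\phi_{\hat L}(y)} .
$$
The complex $\mathcal S(E)$ has rank $a$ and first Chern class $c_1(\hat L)$. So this is the family of Lemma \ref{lem:orbit} for $\mathcal S(E)$, with $t=-y$. The transform $\mathcal S$ is an isometry of Mukai lattices, and it commutes with the maps $\theta$ by the projection formula (see the appendix of [Y1]). Hence \eqref{eq:Pfb} gives
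$$
\Pf(\beta_{\hat\rho}(x))\equiv a^2\langle x^2\rangle/2\pmod n .
$$
We write $\hat\rho=\rho_0\circ\hat P$. Then \eqref{eq:Pfbeta} shows that $\det\hat P\equiv a^2\pmod n$.

On the other hand,
$$
\tau(0,\Xi\lambda)=((n+ra)\lambda,-a\Xi\lambda)\equiv a\,\tau(\lambda,0)\pmod n ,
$$
so that $\hat\rho\circ\Xi=a\rho$. Therefore $a^{-1}\hat P\,\Xi$ is a matrix over $\Z_p$ which is congruent to $\rho$ modulo $n\Z_p$. Since $\det\Xi=(e_1e_2)^2$, formula \eqref{eq:u} gives
$$
u\equiv\frac{\det\hat P}{a^4}\left(\frac{e_1e_2}{gh}\right)^2
\equiv\frac1{a^2}\left(\frac{e_1e_2}{gh}\right)^2\equiv s^2
$$
modulo $(n/h)\Z_p$. This completes the proof.
\end{proof}

\begin{rem}
A Kummer bundle of type $(1,1,1,1;u)$ exists for every unit $u$. If $u$ is not a square modulo $n$, it is not deformation equivalent to any $N_H(v)$.
\end{rem}

\section{Proof of Theorem \ref{thm:top}}

Since $r+\xi$ is primitive, we have $g=1$ and $h=(r,e_1e_2)=(r,n)=m$. By Proposition \ref{prop:Nv}, $N$ has type $(1,1,m,m;(r/m)^2)$, and similarly for $N'$. By Proposition \ref{prop:type}, $N$ and $N'$ are deformation equivalent if and only if (3) holds for $\varepsilon=1$.

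We shall first show that (3) implies (1). For $\varepsilon=1$, this follows from the deformation equivalence. For $\varepsilon=-1$, we write $N'=K'\times_{\rho'}X'$, and we give the real torus $X'$ a complex structure with the opposite orientation. We obtain a Kummer bundle $N''$ whose underlying manifold is $N'$ with the opposite orientation. By \eqref{eq:u}, the unit in its type is $-(r'/m)^2$. Hence $N''$ is deformation equivalent to $N$, and we get a diffeomorphism $N\to N'$ of degree $-1$.

Clearly (1) implies (2). We now assume (2), and we apply Lemma \ref{lem:ring} to the given isomorphism.

Let $d$ be a divisor of $n$. By \eqref{eq:b}, $\beta_\rho(x)=x_0\xi-rx_1$. If $d\mid r$, then the image of $\beta_\rho$ modulo $d$ consists of multiples of $\xi$, so it is cyclic. If $d\nmid r$, then this image is not cyclic, because it contains $r\alpha_1\wedge\alpha_4$ and $r\alpha_2\wedge\alpha_3$. Thus $m$ is the largest divisor of $n$ modulo which the image of $\beta_\rho$ is cyclic. The same holds for $N'$. By Lemma \ref{lem:ring}, we get $(r',n)=m$.

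Let $\eta'$ be the class \eqref{eq:eta} for $X'$. We set $x:=f_K(\eta')$ and $y:=-(r'/m)f_T(\eta')$. By Lemma \ref{lem:ring},
$$
\langle x^2\rangle=2,\qquad\beta_\rho(x)\equiv my\pmod n,\qquad\Pf(y)=\varepsilon(r'/m)^2 .
$$
Then Lemma \ref{lem:u} gives $\varepsilon(r'/m)^2\equiv(r/m)^2\pmod{n/m}$, which is (3).
\qed

\begin{ex}\label{ex:count}
Let $\xi$ be a polarization of type $(1,n)$ on $X$, and set $v_r:=r+\xi$ for $1\le r\le n$. Then $\langle v_r^2\rangle=2n$, and the $N_H(v_r)$ realize all deformation types of Theorem \ref{thm:top}. Their number is
$$
\sum_{k\mid n}\#\{\text{squares in }(\Z/k)^\times\},
$$
which equals $(n+1)/2$ for a prime $n$.

If $(r,n)=1$, then $\rho$ is surjective. Hence $N_H(v_r)$ has the same homotopy groups, rational cohomology ring and Hodge numbers as $\Hilb_X^n$. Moreover $\widehat X\times N_H(v_r)\cong M_H(v_r)$ by a remark in [Y1], so this product is deformation equivalent to $\widehat X\times\Hilb_X^n$. Nevertheless, for $n=7$ and $r=2$, the manifold $N_H(v_r)$ is not homotopy equivalent to $\Hilb_X^7$.
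\end{ex}

\begin{ex}
Let $H$ be a principal polarization which generates the N\'eron--Severi group, and let $v=2+H-2\omega$. Yoshioka [Y1, Example 1] showed that $M_H(v)$ is not birational to any $\widehat Y\times\Hilb_Y^5$. Here $n=5$ and $r^2\equiv-1\pmod5$. Hence $N_H(v)$ is diffeomorphic to $\Hilb_X^5$, but every homotopy equivalence between them reverses the orientation. In particular they are not deformation equivalent.
\end{ex}

\section{Proof of Theorem \ref{thm:torelli}}

We shall use the following two results.
\begin{itemize}
\item An isometry of the lattice $L_0$ in \eqref{eq:L0} is a monodromy operator of $K_{n-1}(A)$ if and only if it preserves the orientation of positive 3-planes and acts on $L_0^\vee/L_0$ as multiplication by its determinant (Markman [Ma2, Thm. 1.4], Mongardi [Mo]).
\item A parallel transport operator between irreducible symplectic manifolds which is a Hodge isometry and sends a K\"ahler class to a K\"ahler class is induced by an isomorphism (Verbitsky [V]; see [Ma1, Thm. 1.3]).
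\end{itemize}

We write $N=K\times_\rho T$ and $N'=K'\times_{\rho'}T'$. If $c^2\equiv1$, then $\beta_{c\rho}=c^2\beta_\rho=\beta_\rho$ by \eqref{eq:Pfbeta}. The sum of K\"ahler classes of $K$ and $T$ is K\"ahler on both $N$ and $N^{(c)}$. Hence their periods are isomorphic by \eqref{eq:lattice} and \eqref{eq:Fujiki}.

Conversely, let $f$ be an isomorphism from the period of $N'$ to that of $N$. We identify $T'$ with $T$ by means of $f$. Lemma \ref{lem:ring} gives a Hodge isometry $f_K$ which sends a K\"ahler class to a K\"ahler class and satisfies $\beta_\rho\circ f_K=\beta_{\rho'}$. We shall show that $f_K$ is a parallel transport operator.

We choose deformations from $K_{n-1}(A)$ to $K$ and to $K'$. They give markings $\rho_0$ and $\rho_0'$, and they turn $f_K$ into an isometry $\psi$ of $L_0$ which preserves the orientation of positive 3-planes. We write $\rho=\rho_0\circ P$ and $\rho'=\rho_0'\circ P'$. Both $P$ and $P'$ are invertible modulo $n$, and we set $R:=P'P^{-1}\in\GL_4(\Z/n)$. By \eqref{eq:Pfbeta} and \eqref{eq:pr},
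$$
\pr\circ\,\psi\equiv R^*\circ\pr\pmod n .
$$
Since $\psi$ is an isometry, taking pfaffians gives $\det R=1$. So $\psi$ acts on $L_0/(nL_0+\Z\delta)=H^2(A,\Z/n)$ with determinant $(\det R)^3=1$.

The group $L_0^\vee/L_0$ is generated by $\delta/2n$, and $\psi$ acts on it by a unit $\chi\in\Z/2n$. Thus $\psi(\delta)\equiv\chi\delta\pmod{2nL_0}$. Computing the determinant on $L_0/nL_0$, we get $\det\psi\equiv\chi\pmod n$. Both sides are odd and $n$ is odd, so this congruence holds modulo $2n$. Therefore $\psi$ is a monodromy operator, and $f_K$ is induced by an isomorphism $K\to K'$.

We may now assume that $K=K'$, $T=T'$ and $\beta_\rho=\beta_{\rho'}$. We write $\rho'=\rho\circ Q$ with $Q\in\GL_4(\Z/n)$. Then $\beta_\rho=Q^*\circ\beta_\rho$. Since $\beta_\rho$ is surjective, we get $\wedge^2Q=1$. For a basis $\lambda_1,\dots,\lambda_4$, it follows that
$$
Q\lambda_i\wedge\lambda_i\wedge\lambda_k=Q\lambda_i\wedge Q\lambda_i\wedge Q\lambda_k=0
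$$
for all $i$ and $k$. Hence $Q$ is diagonal, and its entries satisfy $c_ic_k=1$ for $i\ne k$. So $Q$ is a scalar $c$ with $c^2=1$, and $N'\cong N^{(c)}$.

Finally we assume that $K$ and $T=V/\Lambda$ are very general. Then the only automorphisms of the group $T$ are $\pm1$. A bimeromorphic self-map of $K$ acts trivially on $H^2(K,\Z)$, so it belongs to $\Aut_0(K)$ and acts on $\Gamma(K)$ by $\pm1$.

A bimeromorphic map $N\dashrightarrow N^{(c)}$ is an isomorphism in codimension 1, because the canonical bundles are trivial. Hence it identifies the spaces of holomorphic vector fields, which are both equal to $V$. Its lift to $K\times V$ is therefore the product of a bimeromorphic self-map of $K$ and an affine map of $V$ with linear part $\pm1$. Comparing the monodromies, we get $c\rho=\pm\rho$. Since $\rho$ is surjective, $c\equiv\pm1\pmod n$.
\qed

\end{document}
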